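# Ex-Ante Proportional and Ex-Post Approximately EFX Allocation of Indivisible Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lottery over allocations should be fair both in expectation and in each of its outcomes. For indivisible chores with additive costs, exact fairness in expectation is known to be compatible with envy-freeness up to one chore. The stronger criterion of envy-freeness up to any chore (EFX) cannot always be met, though a single allocation can always meet it within a factor of 2. Whether some constant factor remains attainable in a lottery that is fair in expectation has been open, except in special cases such as two agents or binary costs.

We answer this question for proportionality. Every additive instance, with any number of agents, admits a lottery that is exactly proportional in expectation and whose outcomes are all complete 9/2-EFX allocations. The lottery needs at most $n$ outcomes. It is derived from a deterministic theorem: some 9/2-EFX allocation has social cost no larger than the expected social cost of a uniformly random allocation.

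The proof is a fixed-point argument over prices. Agents leave a market one at a time, in an order fixed beforehand, and each takes a single expensive chore. The remaining chores are rounded along a forest.

## 1 Introduction

When indivisible items are divided by lottery, fairness can be judged before the draw (ex ante) and after it (ex post). Best-of-both-worlds fairness asks for guarantees at both times. Its basic result is that, for additive goods and for additive chores, some lottery is envy-free ex ante and envy-free up to one item (EF1) ex post [AFSV24].

EF1 can be a weak promise. Suppose two agents agree that three chores cost $K$, $1$ and $1$, where $K$ is large. Giving one agent a small chore and the other agent both remaining chores is EF1. Yet the second agent bears more than $K$ times the cost of the first, and the obvious improvement is to move a small chore. Envy-freeness up to any item (EFX) [CKM+19] excludes this outcome, and so does its approximation $\alpha$-EFX for every $\alpha<K$.

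It is therefore natural to ask whether approximate EFX can be combined with ex-ante fairness. For goods, this question has been studied in [FMNP24, KPV+25]. In particular, ex-ante 1/2-envy-freeness is compatible with ex-post 1/2-EFX [FMNP24].

For chores, even the deterministic theory is recent. EFX allocations can fail to exist for four or more additive agents [HT26]. After an $O(n^2)$ approximation [ZW24], Garg, Murhekar and Qin proved that 4-EFX allocations exist [GMQ25]. Garg and Murhekar lowered the factor to 2 [GM26]. Lotteries that are fair ex ante and EFX ex post are known for two agents [GS24] and for binary costs [LWZ26a]. To our knowledge, for general additive costs and arbitrarily many agents, no constant approximation of EFX was known to be compatible with ex-ante proportionality.

The deterministic results do not readily give such a lottery. They finish with swaps in which an envious agent takes over another agent's bundle and leaves her a single expensive chore. The recipient is determined by someone else's preferences, and the analysis does not bound her expected cost.

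### 1.1 Our Results

- We first prove a deterministic statement. Every additive instance has a 9/2-EFX allocation whose social cost is at most the sum of the agents' proportional shares (Theorem 1).

- **Main Result.** Every additive instance with $n$ agents has an ex-ante proportional lottery supported on at most $n$ complete 9/2-EFX allocations (Theorem 3).

In both results, every agent either holds at most one chore or is 9/2-envy-free with no chore removed.

**Strength of the guarantees.** The ex-ante guarantee is exact, and identical costs show that it cannot be improved. We do not claim that 9/2 is optimal. No factor below 11/10 is possible even without an ex-ante requirement [QFL+26], and a factor below 2 would improve on the best deterministic result. Our theorems concern existence and do not provide a polynomial-time algorithm.

### 1.2 Our Techniques

We use a fixed point to select supporting prices, and then round a forest of tied chores. Fixed-point arguments of this kind for indivisible items are due to Igarashi and Meunier [IM25], Mahara [Mah25], and Barman and Verma [BV25]. Our rounding lemma is a variant of the top-down tree traversal of [BV25]. Expensive chores are also set aside to serve as singleton bundles in [GMQ25, GM26]. Three further ingredients control the cost.

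**Retiring agents in a fixed order.** We order the agents using only their sorted cost vectors. For some $k$, the first $k$ agents each take one of the $k$ highest-priced chores, and the others share the rest. The order makes the cost accounting valid for every $k$ and every price vector. The fixed point can therefore choose $k$ freely.

**Tilting the loads.** Rounding determines the price of a bundle only within an interval. We give a low interval to agents for whom a unit of price is costly, and a high interval to the others. Rounding errors then cannot push the social cost above the benchmark.

**One agent in transition.** The fixed point may stop while one agent is partway through retiring. If her bundle looks large to all remaining agents, she keeps it. Otherwise, another agent can absorb it, or it can be enlarged by one chore. No swap is needed.

### 1.3 Additional Related Work

**Lotteries for chores.** Ex-ante proportionality has been combined with approximations of the maximin share [BEF22, FH23, LWZ26b]. The first two of these works randomize a picking order, and our ordering lemma uses a related averaging argument. Such share guarantees do not imply a constant approximation of EFX, as the three-chore example shows. Ex-ante envy-freeness with ex-post EF1 has been extended to mixtures of goods and chores [ABL+26].

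**Few agents.** For goods, two agents can have ex-ante envy-freeness with ex-post EFX [BLL+24, GS24]. Three agents can have ex-ante proportionality with ex-post epistemic EFX [BF26].

**Computation.** A single $(3+\varepsilon)$-EFX allocation of additive chores can be computed in polynomial time [Mur26, QFL+26].

## 2 Preliminaries

**Instances.** There are $n\ge2$ agents $1,\dots,n$ and a set $M$ of $m$ chores. Agent $i$ has a cost $c_i(j)\ge0$ for chore $j$, and $c_i(S)=\sum_{j\in S}c_i(j)$. We write $a_i(1)\ge\dots\ge a_i(m)$ for her costs in sorted order. Her total cost without her $k$ costliest chores is
$$R_i(k)=\sum_{h>k}a_i(h).$$

**Allocations.** An allocation $X=(X_1,\dots,X_n)$ is a partition of all of $M$. Its social cost is $\mathrm{SC}(X)=\sum_i c_i(X_i)$. A lottery is a probability distribution over allocations.

**Fairness.** A lottery is *ex-ante proportional* if $\mathbb E[c_i(X_i)]\le c_i(M)/n$ for every agent $i$.

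**Definition 1.** An allocation $X$ is *$\alpha$-EFX* if $c_i(X_i\setminus\{j\})\le\alpha\,c_i(X_h)$ for all agents $i\ne h$ and all $j\in X_i$. It is *strongly $\alpha$-EFX* if every agent $i$ with $|X_i|\ge2$ satisfies $c_i(X_i)\le\alpha\,c_i(X_h)$ for all $h\neq i$.

The strong notion implies the ordinary one. Neither changes when an agent's costs are multiplied by a positive number.

**Fixed points.** Kakutani's theorem [Kak41] states the following. Let $F$ be a correspondence from a nonempty compact convex subset of a Euclidean space to itself. If $F$ has a closed graph and nonempty convex values, then $x\in F(x)$ for some $x$.

## 3 Approximate EFX Allocations of Low Social Cost

**Theorem 1.** *Every additive chore instance has a strongly 9/2-EFX allocation $X$ with*
$$\mathrm{SC}(X)\le\frac1n\sum_{i=1}^n c_i(M).$$

**Proof Structure.** Section 4 reduces the theorem to generic instances and fixes the order of the agents. Section 5 obtains prices and load targets from Kakutani's theorem (Theorem 2). Section 6 rounds them to an allocation and bounds its cost. Section 7 then derives the lottery.

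## 4 Reduction to Generic, Ordered Instances

### 4.1 Generic Instances

Put $c_0(j)=1$ for every chore $j$. An instance is *generic* if $m\ge n$, all costs are positive, and
$$\prod_{h=1}^r c_{v_h}(j_h)\ne\prod_{h=1}^r c_{v_{h+1}}(j_h)$$
for all $r\ge2$, all distinct $v_1,\dots,v_r\in\{0,\dots,n\}$, and all distinct chores $j_1,\dots,j_r$. Here $v_{r+1}=v_1$.

**Lemma 1.** *It suffices to prove Theorem 1 for generic instances.*

*Proof.* We may assume $m\ge n$ by adding chores of cost zero. Deleting them from the final allocation changes no cost and enlarges no bundle.

Each of the finitely many excluded equations equates two different monomials in the costs. Hence the instance is a limit of generic instances. There are finitely many allocations, so a single allocation satisfies the theorem for infinitely many members of the sequence. The required inequalities are weak, and they pass to the limit. ∎

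From now on the instance is generic.

### 4.2 Ordering the Agents

For $0\le k\le n-1$, define
$$\Phi_k=\sum_{i\le k}a_i(i)+\frac1{n-k}\sum_{i>k}R_i(k).$$
Thus $\Phi_0$ is the bound in Theorem 1.

**Lemma 2.** *The agents can be numbered so that $\Phi_0\ge\Phi_1\ge\dots\ge\Phi_{n-1}$.*

*Proof.* Let $1\le k\le n-1$, and suppose that agents $1,\dots,k-1$ have been chosen. Let $J$ be the set of the other $n-k+1$ agents. The average over $f\in J$ of
$$a_f(k)+\frac1{n-k}\sum_{i\in J\setminus\{f\}}R_i(k)$$
equals
$$\frac1{|J|}\sum_{i\in J}\bigl(a_i(k)+R_i(k)\bigr)=\frac1{|J|}\sum_{i\in J}R_i(k-1).$$
Choose as agent $k$ some $f$ for which the expression is at most its average. ∎

Fix this numbering. It is now enough to find a strongly 9/2-EFX allocation of social cost at most $\Phi_k$ for some $k$.

**Lemma 3.** *Any $k\le n$ chores can be assigned to agents $1,\dots,k$, one each, so that agent $i$ pays at most $a_i(i)$.*

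*Proof.* Let agents $k,k-1,\dots,1$ pick in this order, each taking her cheapest remaining chore. Agent $i$ chooses among $i$ chores, and the cheapest of these costs her at most $a_i(i)$. ∎

Suppose that $R_n(n-1)<3a_n(n)$. Give agent $n$ all but her $n-1$ costliest chores, and assign those by Lemma 3. The social cost is at most $\Phi_{n-1}$. Every other bundle is a singleton that costs agent $n$ at least $a_n(n)$, so Theorem 1 holds. We may therefore assume
$$R_n(n-1)\ge3a_n(n).\tag{1}$$

## 5 Applying Kakutani's Theorem

### 5.1 Prices and Splits

A *scale vector* is a nonzero $t\in\mathbb R^n_{\ge0}$. It determines positive prices, continuous in $t$, by
$$p_j=\Bigl(\max_i\frac{t_i}{c_i(j)}\Bigr)^{-1}.$$
For every agent $i$ and chore $j$,
$$c_i(j)\ge t_i\,p_j.\tag{2}$$
Chore $j$ is *tight* for $i$ if equality holds. Every chore is tight for some agent, and no chore is tight for an agent of scale zero.

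Write $p(S)=\sum_{j\in S}p_j$. Let $p_{(h)}$ be the $h$-th largest price, with $p_{(0)}=\infty$. Put $w_j=\min\{p_j,1\}$ and $T=\sum_{j\in M}w_j$.

The *price graph* is bipartite, with *nodes* $0,1,\dots,n$ on one side and chores on the other.

- Agent $i$ is adjacent to $j$ if $j$ is tight for $i$ and $p_j\le1$.
- Node $0$ is adjacent to $j$ if $p_j\ge1$. This node collects the future singleton bundles.

A *split* is a partition $(Z_0,Z_1,\dots,Z_n)$ of $M$ that assigns every chore to one of its neighbors. It is a *$k$-split* if $|Z_0|=k$. A $k$-split exists exactly when $p_{(k)}\ge1\ge p_{(k+1)}$. Every split satisfies
$$T=|Z_0|+\sum_{i=1}^n p(Z_i).\tag{3}$$
Let $L_v$ be the set of chores whose only neighbor is $v$. Then $L_v\subseteq Z_v$ in every split.

### 5.2 Balanced Configurations

For $0\le k\le n-1$, put
$$q_k=n-k,\qquad \tau_k=\frac1{q_k}\sum_{i>k}t_i,\qquad T_k^*=k+\max\{3q_k-1,\;2q_k+1\}.$$
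For $k\ge1$, also put $\delta_k=t_k-\tau_k$. Note that
$$\tau_{k-1}=\tau_k+\frac{\delta_k}{q_k+1}.\tag{4}$$

**Definition 2.** A *balanced configuration* consists of an index $k\in\{0,\dots,n-1\}$, a scale vector $t$, a *pivot* $\nu\in\mathbb R$, and *targets* $b\in\mathbb R^n$ with the following properties.

- **(B1)** $t_i=0$ for all $i<k$.
- **(B2)** Some $k$-split satisfies $p(Z_i)\ge b_i$ for every agent $i$.
- **(B3)** $p(L_i)\le b_i$ for every agent $i$ with $t_i>0$.
- **(B4)** For $i>k$ we have $b_i\in[1,3]$. Moreover, $b_i=1$ if $t_i>\nu$, and $b_i=3$ if $t_i<\nu$.

In addition, the configuration must be of one of two types.

*Settled:* $t_i=0$ for all $i\le k$, and $\nu=\tau_k$.

*Transitional:* $k\ge1$, $p_{(k)}=1$, $b_k\le3$, and $\nu=\tau_k+\varphi\,\delta_k/(q_k+1)$ for some $\varphi\in[0,1]$ such that:

- **(T1)** If $\delta_k<0$ and $\varphi>0$, then $b_k\ge2$.
- **(T2)** If $\delta_k>0$, then $b_k\le1$.
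- **(T3)** If $\delta_k>0$ and $\varphi<1$, then $T\ge T_k^*$.
- **(T4)** If $\delta_k>0$, $\varphi>0$ and $b_k<1$, then $T\le T_k^*$.

In the transitional type, agent $k$ is retiring. By (4), the pivot then lies between the mean scale computed with her and the mean scale computed without her. Conditions (T1)–(T4) make this pivot safe whether she ends up staying or leaving.

**Theorem 2.** *A balanced configuration exists.*

### 5.3 Proof of Theorem 2

A *state* is a tuple $(u,\kappa,\beta,\chi)$. Here $u$ is a probability vector on the agents, $\kappa\in[0,2n-1]$, $\beta\in[1,3]^n$, and $\chi\in[0,1]^{n-1}$. We associate a scale vector, a pivot and targets with each state.

**Targets.** Put
$$z_i=4(2i-\kappa)-1,\qquad b_i=\min\{\beta_i,z_i\}.$$
Thus $b_i=\beta_i$ when $\kappa\le2i-1$, and $b_i<0$ when $\kappa\ge2i$.

**Scales and pivot.** Let $\pi_1\ge\dots\ge\pi_m$ be the sorted prices of the scale vector $u$, and put $\pi_0=2\sum_{h=1}^m\pi_h$. We set $t=\theta u$, so that the sorted prices of $t$ are $\pi_h/\theta$. The numbers $\theta$ and $\nu$ are defined in two kinds of phases.

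For $\kappa\in[2k,2k+1]$, where $0\le k\le n-1$, put
$$\theta=(2k+1-\kappa)\pi_k+(\kappa-2k)\pi_{k+1},\qquad \nu=\tau_k.$$
For $\kappa\in[2k-1,2k]$, where $1\le k\le n-1$, put $\theta=\pi_k$ and $\eta=\max\{0,z_k-2\}$, and let
$$\nu=\tau_k+\frac{\eta\,\delta_k+(1-\eta)\min\{1,z_k+1\}\,\chi_k\max\{\delta_k,0\}}{q_k+1}.\tag{5}$$
In this phase $z_k$ falls from $3$ to $-1$. Formula (5) gives $\tau_{k-1}$ at $z_k=3$ and $\tau_k$ at $z_k=-1$. Hence $t$, $p$, $T$, $\nu$ and $b$ are continuous functions of the state.

Let $k(\kappa)=\lceil(\kappa-1)/2\rceil$. The choice of $\theta$ ensures that a $k(\kappa)$-split exists at every state.

**Labels.** A state has *label $0$* if some $k(\kappa)$-split satisfies $p(Z_i)\ge b_i$ for every agent $i$. It has *label $i\ge1$* if $p(L_i)\le b_i$.

**Lemma 4.** *Every state has a label, and the set of states with any given label is closed.*

*Proof.* Take any $k(\kappa)$-split. Either it witnesses label $0$, or some agent $i$ has $p(L_i)\le p(Z_i)<b_i$. This proves the first claim.

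For $i\ge1$, a chore $j$ lies in $L_i$ exactly when $p_j<1$ and $t_hp_j<c_h(j)$ for every agent $h\ne i$. These conditions are open. Thus $p(L_i)$ is lower semicontinuous, and label $i$ defines a closed set.

Now take a convergent sequence of states with label $0$. After passing to a subsequence, a single partition $Z$ witnesses the label throughout. Adjacency in the price graph is a closed condition, so $Z$ is a split at the limit, and it meets all targets there.

The size of $Z_0$ is correct at the limit unless $\kappa$ tends to some $2k-1$ from above. In that case $|Z_0|=k$, whereas $k(\kappa)=k-1$ at the limit. But $p_{(k)}=1$ at the limit, so $Z_0$ contains a chore of price $1$. Moving it to an agent for whom it is tight gives the required $(k-1)$-split. ∎

**The fixed point.** Adjoin to the state a probability vector $\zeta$ on $\{0,\dots,n\}$. Map $(u,\kappa,\beta,\chi,\zeta)$ to the set of all $(u',\kappa',\beta',\chi',\zeta')$ in the same domain such that:

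- $u'$ maximizes $\sum_{i\ge1}u'_i\zeta_i$;
- $\kappa'$ maximizes $\kappa'(\tfrac12-\zeta_0)$;
- each $\beta'_i$ maximizes $\beta'_i(\nu-t_i)$;
- each $\chi'_k$ maximizes $\chi'_k(T_k^*-T)$;
- $\zeta'$ is supported on the labels of the state $(u,\kappa,\beta,\chi)$.

By continuity and Lemma 4, Kakutani's theorem applies. Consider a fixed point.

If $\zeta_0=1$, then $\kappa=0$ and the state has label $0$. However, $p(M)=1/2<b_n$ when $\kappa=0$, a contradiction. Hence $\zeta_0<1$. Every agent with $u_i>0$ then has $\zeta_i=\max_{h\ge1}\zeta_h>0$, so the state has label $i$. This proves (B3). It also shows that $t_i=0$ whenever $b_i<0$.

The state has label $0$ as well. This is immediate if $\zeta_0>0$. If $\zeta_0=0$, then $\kappa=2n-1$. All agents other than $n$ then have scale zero, and $t_n=a_n(n)$. By (1), every $(n-1)$-split satisfies
$$p(Z_n)=R_n(n-1)/a_n(n)\ge3\ge b_n.$$
The other targets are negative, so label $0$ holds in this case too.

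Let $k=k(\kappa)$. Label $0$ is property (B2). Agents $i<k$ have $b_i<0$, which gives (B1). Agents $i>k$ have $b_i=\beta_i$, and the condition on $\beta$ gives (B4).

If $\kappa\in[2k,2k+1]$, then all agents $i\le k$ have negative targets and $\nu=\tau_k$. The configuration is settled.

Otherwise $\kappa\in(2k-1,2k)$, so $p_{(k)}=1$ and $b_k\le3$. We check the remaining conditions using (5).

- If $\delta_k=0$, take $\varphi=0$.

- If $\delta_k<0$, take $\varphi=\eta$. Then $t_k<\nu$, so $\beta_k=3$. If $\varphi>0$, then $z_k>2$ and hence $b_k>2$. This is (T1).

- If $\delta_k>0$, then $t_k>0$ and therefore $z_k\ge b_k\ge0$. Take $\varphi=\eta+(1-\eta)\chi_k$. Then $t_k>\nu$, so $\beta_k=1$, which gives (T2). If $\varphi<1$, then $\chi_k<1$, which gives (T3). If $b_k<1$, then $z_k<1$ and $\varphi=\chi_k$. In that case $\varphi>0$ forces $T\le T^*_k$, which gives (T4).

The configuration is transitional. ∎

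## 6 The Shedding Procedure

Fix a balanced configuration. Write $I=\{k+1,\dots,n\}$, $q=q_k$ and $\tau=\tau_k$. In the transitional case, also write $\delta=\delta_k$. By (B2) and (B4), every $i\in I$ has $t_i>0$.

### 6.1 The Price Forest

**Lemma 5.** *The price graph is a forest.*

*Proof.* A chore on a cycle has two neighbors, so its price is at most $1$. If it is adjacent to node $0$, its price is exactly $1$. With $t_0=1$, every edge $vj$ of the cycle therefore satisfies $c_v(j)=t_vp_j$. The products of the costs over the two alternating sets of edges are then equal. This contradicts genericity. ∎

The *load* of node $v$ in a split is $w(Z_v)=\sum_{j\in Z_v}w_j$. It equals $p(Z_v)$ for an agent and $|Z_0|$ for node $0$. Call node $0$ and the agents of positive scale *active*. The other nodes are isolated.

**Lemma 6 (Shedding).** *Let $\rho$ be an active node, and give each active node $v$ a ceiling $U_v$. Suppose that $w(L_\rho)\le U_\rho$, and that $w(L_v)\le U_v-1$ for every active $v\ne\rho$. Then any split can be turned into one in which no load exceeds its ceiling, by a sequence of moves with the following properties:*

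1. *Each node receives at most one chore.*
2. *A node gives a chore away only when its load exceeds its ceiling.*

*Proof.* Root the tree containing $\rho$ at $\rho$. Root every other tree that contains an active node at one of its active nodes. Process the active nodes in order of distance from their roots. While the current node $v$ is above its ceiling, choose a chore that $v$ holds, that is a child of $v$, and that has a child of its own. Move this chore to one of its children.

If no such chore exists, then $v$ holds only $L_v$ and possibly its parent chore. Its load is then at most $U_v$, because every $w_j$ is at most $1$ and $\rho$ has no parent. So the procedure never gets stuck.

A node can receive only its parent chore, and only before it is processed. It never gives that chore away. The conclusions follow. ∎

We will use two consequences of property 2. First, the final load of $v$ is at least the smaller of its initial load and $U_v-1$. Second, if $U_0$ is an integer and initially $|Z_0|\ge U_0$, then the result is a $U_0$-split.

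### 6.2 Rounding the Configuration

For a set $Y$ of chores, define
$$\sigma(Y)=\min_{i\in I}\frac{c_i(Y)}{t_i}.$$
By (2), we have $\sigma(Y)\ge p(Y)$, and $\sigma(Y\cup\{g\})\ge\sigma(Y)+p_g$ for $g\notin Y$.

Given a split, let $Y=Z_k$ in the transitional case and $Y=\varnothing$ in the settled case.

**Lemma 7.** *There is a split $Z$ of one of the following two kinds.*

**Kind 1.** *$Z$ is a $k$-split and $\sigma(Y)<1$. For some $e\in I$ attaining the minimum in $\sigma(Y)$, the numbers $\ell_e=p(Z_e)+\sigma(Y)$ and $\ell_i=p(Z_i)$ for $i\in I\setminus\{e\}$ satisfy*
$$b_i\le\ell_i\le\min\{b_i+2,\;9/2\}\qquad(i\in I).$$
*If the configuration is transitional, then also $b_k<1$.*

**Kind 2.** *The configuration is transitional, $Z$ is a $(k-1)$-split, and $\sigma(Y)\ge1$. Moreover, $b_k\le p(Y)\le\max\{b_k,1\}+1$, and the numbers $\ell_i=p(Z_i)$ satisfy*
$$\max\{1,b_i-1\}\le\ell_i\le b_i+1\qquad(i\in I).$$

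*Proof.* Give each active agent the *standard ceiling* $U_i=\max\{b_i,1\}+1$. By (B3), $w(L_i)\le U_i-1$. We also have $|L_0|\le k$. In the transitional case $|L_0|\le k-1$, because $p_{(k)}=1$.

Apply Lemma 6 to the split from (B2), with $\rho=0$, $U_0=k$ and the standard ceilings. We obtain a $k$-split with $b_i\le p(Z_i)\le U_i$ for every active agent. In the settled case this split is of Kind 1. So assume that the configuration is transitional, and let $s=\sigma(Y)$.

*Case 1: $s\ge1$.* Apply Lemma 6 again, with $\rho=0$, $U_0=k-1$ and the standard ceilings. No agent's load falls below her target. If agent $k$ gives nothing away, her bundle still has $\sigma\ge1$. If she gives something away, its price remains at least $U_k-1\ge1$. The result is of Kind 2.

In the remaining cases $s<1$, and so $b_k\le p(Y)\le s<1$. Let $e$ attain the minimum in $\sigma(Y)$.

*Case 2: $s<1$ and $b_e+s\le7/2$.* The current split is of Kind 1.

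*Case 3: $s<1$ and $b_e+s>7/2$.* Then $s>1/2$ and $b_e>5/2$. Apply Lemma 6 with $\rho=e$, $U_0=k$ and $U_e=b_e+1-s$. Use the standard ceilings for the other agents. The hypotheses hold because $w(L_e)\le b_e$ and $|L_0|\le k-1$. In the resulting $k$-split,
$$b_e-s\le p(Z_e)\le b_e+1-s,\qquad b_i\le p(Z_i)\le b_i+1\quad(i\in I\setminus\{e\}).$$
Agent $k$ starts with load below $1$, receives at most one chore, and has ceiling $2$. She therefore gives nothing away. There are three possibilities.

- She receives nothing. Then the split is of Kind 1.

- She receives a chore $g$ with $p_g\le1/2$. This chore is not adjacent to node $0$, so it came from an agent in $I$. Return it to that agent. Agent $k$ again holds $Y$, and $b_i\le\ell_i\le b_i+3/2\le9/2$ for all $i\in I$. The split is of Kind 1.

- She receives a chore $g$ with $p_g>1/2$. Then $\sigma(Y\cup\{g\})\ge s+p_g>1$. Continue from this split as in Case 1. Agent $e$ ends with load at least $b_e-s\ge\max\{1,b_e-1\}$, and every other agent ends with at least her target. The result is of Kind 2. ∎

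### 6.3 Proof of Theorem 1

Take the split from Lemma 7, and define an allocation $X$ as follows.

- For Kind 1, assign $Z_0$ to agents $1,\dots,k$ by Lemma 3. Give $Z_e\cup Y$ to agent $e$, and give $Z_i$ to every other $i\in I$.
- For Kind 2, assign $Z_0$ to agents $1,\dots,k-1$ by Lemma 3. Give $Z_i$ to every $i\ge k$.

By (B1), and by the definition of the settled type, every chore is allocated.

**Fairness.** Each $i\in I$ pays $t_i\ell_i\le\frac92t_i$. We claim that every other bundle costs her at least $t_i$. For the singletons from $Z_0$, this follows from (2). The bundle of an agent $h\in I$ costs her at least $t_i\ell_h\ge t_i$, by (2) and the definition of $\sigma$. In Kind 2, the bundle $Y$ costs her at least $t_i\sigma(Y)\ge t_i$.

In Kind 2, agent $k$ pays $t_kp(Y)\le4t_k$. Every other bundle has price at least $1$, and so costs her at least $t_k$.

All remaining agents hold one chore. Hence $X$ is strongly 9/2-EFX.

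**Two estimates.** Suppose that $t_i>0$. Let $S$ be a set of chores of price at most $1$ each, and suppose that $c_i(S)\ge st_i$ for some $s\le1$. Then, for every $h$,
$$R_i(h)\ge t_i\bigl(T-p(S)+s-h\bigr).\tag{6}$$
To see this, put $x_j=\min\{1,c_i(j)/t_i\}$. By (2), $x_j\ge w_j$ for all $j$. Also $\sum_{j\in S}x_j\ge s$, since either some term equals $1$ or the sum equals $c_i(S)/t_i$. Deleting any $h$ chores reduces $\sum_jx_j$ by at most $h$, which proves (6). Taking $S=\varnothing$ and $s=0$ gives
$$R_i(h)\ge t_i(T-h).\tag{7}$$

Next, put
$$P=\sum_{i\in I}\ell_i,\qquad D=\sum_{i\in I}(t_i-\tau)\,\ell_i.$$
Let $\gamma=3$ for Kind 1 and $\gamma=2$ for Kind 2. By (B4) and Lemma 7, we have $\ell_i\le\gamma$ whenever $t_i>\nu$, and $\ell_i\ge\gamma$ whenever $t_i<\nu$. Summing $(t_i-\nu)(\ell_i-\gamma)\le0$ over $I$ yields
$$D\le(\nu-\tau)(P-\gamma q).\tag{8}$$

**Social cost for Kind 1.** By (3),
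$$P=T-k-p(Y)+\sigma(Y)\le T-k+1.$$
Applying (6) with $S=Y$ and $s=\sigma(Y)$ gives $R_i(k)\ge t_iP$ for all $i\in I$. Therefore
$$\mathrm{SC}(X)-\Phi_k\le\sum_{i\in I}t_i\ell_i-\tau P=D.$$

If $q=1$, then $D=0$. If $\nu=\tau$, then $D\le0$ by (8). In the remaining case, $q\ge2$ and the configuration is transitional with $\varphi>0$ and $\delta\ne0$. Since $b_k<1$, condition (T1) forces $\delta>0$, and so $\nu>\tau$. Condition (T4) gives $T\le T_k^*=k+3q-1$. Hence $P\le3q$, and (8) again gives $D\le0$.

Thus $\mathrm{SC}(X)\le\Phi_k$.

**Social cost for Kind 2.** By (3) and (8),
$$P=T-k+1-p(Y),\qquad D\le\frac{\varphi\delta}{q+1}(P-2q).\tag{9}$$

*Suppose first that $\delta\le0$.* Let $y=\max\{1,p(Y)\}$. For $i\in I$, use (7) if $p(Y)\ge1$, and use (6) with $S=Y$ and $s=1$ otherwise. In both cases,
$$R_i(k)\ge t_i(P+y-1).$$
Moreover, $a_k(k)\ge t_kp_{(k)}=t_k$ by (2), while agent $k$ pays at most $t_ky$. Hence
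$$\mathrm{SC}(X)-\Phi_k\le t_k(y-1)+\sum_{i\in I}t_i\ell_i-\tau(P+y-1)=D+\delta(y-1).$$
Since $P\ge q$, inequality (9) gives $D\le\varphi|\delta|$. The right side above is therefore at most $|\delta|\,(\varphi-(y-1))$. This is nonpositive if $\delta=0$ or $\varphi=0$. Otherwise, (T1) gives $y\ge b_k\ge2$, and it is nonpositive again. Thus $\mathrm{SC}(X)\le\Phi_k$.

*Suppose now that $\delta>0$.* By (T2) and Lemma 7, $p(Y)\le2$. By (7) and (9), every $i\ge k$ satisfies $R_i(k-1)\ge t_i(P+p(Y))$. Using (4) and (9), we obtain
$$
\begin{aligned}
\mathrm{SC}(X)-\Phi_{k-1}
&\le t_kp(Y)+\sum_{i\in I}t_i\ell_i-\tau_{k-1}\bigl(P+p(Y)\bigr)\\
&=D+\frac{\delta}{q+1}\bigl(q\,p(Y)-P\bigr)\\
&\le\frac{\delta}{q+1}(1-\varphi)(2q-P).
\end{aligned}
$$
This vanishes if $\varphi=1$. If $\varphi<1$, then (T3) gives $T\ge k+2q+1$. By (9), this implies $P\ge2q$. Thus $\mathrm{SC}(X)\le\Phi_{k-1}$.

In every case, Lemma 2 gives $\mathrm{SC}(X)\le\Phi_0$. Together with Lemma 1, this proves Theorem 1. ∎

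## 7 Main Result: Ex-Ante Proportionality and Ex-Post Approximate EFX

The lottery follows from Theorem 1 by a standard separation argument.

**Theorem 3.** *Every instance with $n$ agents and additive chore costs admits an ex-ante proportional lottery supported on at most $n$ allocations, each of which is strongly 9/2-EFX.*

*Proof.* Let $K\subset\mathbb R^n$ be the convex hull of the vectors $(c_1(X_1),\dots,c_n(X_n))$ over all strongly 9/2-EFX allocations $X$. By Theorem 1, $K$ is a nonempty polytope. Put
$$Q=\{x\in\mathbb R^n:x_i\le c_i(M)/n\text{ for all }i\}.$$

Suppose that $K\cap Q=\varnothing$. Strict separation gives a vector $\lambda$ such that
$$\sum_i\lambda_ic_i(X_i)>\frac1n\sum_i\lambda_ic_i(M)$$
for every strongly 9/2-EFX allocation $X$. We have $\lambda\ge0$, because $Q$ is unbounded below in each coordinate. There are finitely many of these strict inequalities, so we may perturb $\lambda$ to make all its entries positive.

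The instance with costs $\lambda_ic_i$ has the same strongly 9/2-EFX allocations as the original instance. The displayed inequalities contradict Theorem 1 for that instance. Hence $K$ meets $Q$.

Choose a point of $K\cap Q$ and decrease its first coordinate as far as possible while staying in $K$. The resulting point belongs to $Q$ and lies in a face of $K$ of dimension at most $n-1$. By Carathéodory's theorem, it is a convex combination of at most $n$ vertices of $K$. This combination is the required lottery. ∎

## 8 Conclusion and Future Work

For additive chores and any number of agents, exact proportionality in expectation is compatible with a constant approximation of EFX in every outcome.

Three questions remain open. Can the factor 9/2 be lowered to the deterministic factor 2? Can a lottery with a constant factor be computed in polynomial time? Can ex-ante proportionality be strengthened to ex-ante envy-freeness? The last question appears to need a new way of choosing the retiring agents. Lemma 3 bounds what an agent pays for her own singleton, but it does not control how the other agents evaluate that singleton.

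## References

[ABL+26] H. Aziz, X. Bu, X. Lu, S. Mackenzie, M. Suzuki, B. Tao, and T. Walsh. Best-of-both-worlds fairness for mixed goods and chores. arXiv:2607.10232, 2026.

[AFSV24] H. Aziz, R. Freeman, N. Shah, and R. Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. *Operations Research*, 2024.

[BEF22] M. Babaioff, T. Ezra, and U. Feige. On best-of-both-worlds fair-share allocations. *WINE*, 2022.

[BF26] M. Babaioff and G. Frosh. Near-optimal best-of-both-worlds fairness for few agents. arXiv:2602.14668, 2026.

[BLL+24] X. Bu, Z. Li, S. Liu, X. Lu, and B. Tao. Best-of-both-worlds fair allocation of indivisible and mixed goods. arXiv:2410.06877, 2024.

[BV25] S. Barman and P. Verma. Introspectively envy-free and efficient allocation of indivisible mixed manna. arXiv:2509.18673, 2025.

[CKM+19] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 2019.

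[FH23] U. Feige and X. Huang. On picking sequences for chores. *EC*, 2023.

[FMNP24] M. Feldman, S. Mauras, V. V. Narayan, and T. Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. *EC*, 2024.

[GM26] J. Garg and A. Murhekar. Existence of 2-EFX allocations of chores. arXiv:2507.19461.

[GMQ25] J. Garg, A. Murhekar, and J. Qin. Constant-factor EFX exists for chores. *STOC*, 2025.

[GS24] J. Garg and E. Sharma. Best-of-both-worlds fairness of the envy-cycle-elimination algorithm. arXiv:2410.08986, 2024.

[HT26] W. He and B. Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

[IM25] A. Igarashi and F. Meunier. Fair and efficient allocation of indivisible items under category constraints. Preprint, 2025.

[Kak41] S. Kakutani. A generalization of Brouwer's fixed point theorem. *Duke Mathematical Journal*, 1941.

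[KPV+25] T. Kavitha, S. Panchapakesan, R. Vaish, V. Viswanathan, and J. Yadav. Best-of-both-worlds guarantees with fairer endings. arXiv:2507.16209, 2025.

[LWZ26a] Z. Lin, X. Wu, and S. Zhou. Revisiting EFX and fPO allocations for binary chores. arXiv:2609.13970, 2026.

[LWZ26b] Z. Lin, X. Wu, and S. Zhou. Best-of-many-worlds MMS allocation for chores with sublinear disposals. arXiv:2611.04884, 2026.

[Mah25] R. Mahara. Existence of fair and efficient allocation of indivisible chores. Preprint, 2025.

[Mur26] A. Murhekar. A polynomial-time algorithm for constant-factor EFX allocations of chores. arXiv:2611.21387, 2026.

[QFL+26] G. Qin, Q. Fang, M. Li, W. Liu, and X. Chen. Polynomial-time approximate EFX for chores via flow and matching. arXiv:2611.07468, 2026.

[ZW24] S. Zhou and X. Wu. Approximately EFX allocations for indivisible chores. *Artificial Intelligence*, 2024.
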